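\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\ddbar}{\overline\partial}
\newcommand{\ol}{\overline}
\newcommand{\cC}{\mathscr C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\fm}{\mathfrak m}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Szeg\H{o} projections on lower energy forms]{A short proof of the Szeg\H{o} kernel expansion on lower energy forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hsiao and Marinescu proved that the lower energy spectral projections of the Kohn Laplacian on $(0,q)$ forms are Fourier integral operators with complex phase wherever the Levi form is non-degenerate. Their proof rests on a microlocal Hodge decomposition, which Hsiao had obtained by the heat equation method of Menikoff and Sj\"ostrand. We give a short self-contained proof of both results. The phase and the amplitude are found by Taylor expansion along the diagonal, from the single stationary equation $\Box_bK+K\Box_b\equiv0$.
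\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

Let $X$ be an orientable CR manifold of dimension $2n-1$, $n\geq2$, which need not be compact or embeddable. We write $\Box^{(q)}_b$ for the Gaffney extension of the Kohn Laplacian on $(0,q)$ forms, and $\Pi^{(q)}_{\leq\lambda}$ for its spectral projection associated with $[0,\lambda]$. For $\lambda=0$ this is the Szeg\H{o} projection.

Boutet de Monvel and Sj\"ostrand \cite{BdMS} described the Szeg\H{o} projection on functions of a strictly pseudoconvex boundary as a Fourier integral operator with complex phase. For forms, Beals and Greiner \cite{BG} placed the projection in the Heisenberg calculus, under assumptions on the Levi form. Hsiao \cite{Hs} then obtained the Fourier integral description for every non-degenerate signature, when $X$ is compact and $\Box^{(q)}_b$ has closed range. Hsiao and Marinescu found that no global hypothesis is needed if $\lambda>0$. Our aim is a simpler proof of their main result \cite[Theorem 1.5]{HM}.

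\begin{thm}\label{t:main}
Suppose that on an open set $D\Subset X$ the Levi form is non-degenerate, with $n_-$ negative and $n_+$ positive eigenvalues. Let $\lambda>0$. If $q\notin\{n_-,n_+\}$, then $\Pi^{(q)}_{\leq\lambda}$ is smoothing on $D$. If $q\in\{n_-,n_+\}$, then, modulo a smooth kernel on $D\times D$,
\begin{equation}\label{e:main}
\Pi^{(q)}_{\leq\lambda}(x,y)\equiv\int_0^\infty e^{it\varphi_-(x,y)}s_-(x,y,t)\,dt+\int_0^\infty e^{it\varphi_+(x,y)}s_+(x,y,t)\,dt .
\end{equation}
Here $\varphi_\pm$ are complex phase functions, $s_\pm$ are classical symbols of order $n-1$, and $s_\pm=0$ if $q\neq n_\pm$. Neither $\varphi_\pm$ nor $s_\pm$ depends on $\lambda$, so $\Pi^{(q)}_{\leq\lambda_1}-\Pi^{(q)}_{\leq\lambda_2}$ is smoothing on $D$ for all $\lambda_1,\lambda_2>0$.
\end{thm}

Theorem \ref{t:detail} is a more precise version. It includes the properties of the phases, the leading coefficients and the description of the Green operator given in \cite[Theorems 4.1 and 4.5]{HM}.

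Most of the difficulty of Theorem \ref{t:main} lies in the microlocal Hodge decomposition, which \cite{HM} quotes from \cite[Part I]{Hs}. There it is proved by the method of Menikoff--Sj\"ostrand \cite{MeS} and Berman--Sj\"ostrand \cite{BeS}. One solves a complex Hamilton--Jacobi equation and its transport equations for all times, controls the solutions as time tends to infinity, and integrates in time. The global theory of complex Fourier integral operators then brings the result to the form \eqref{e:main}.

We prove the decomposition without these steps. The transport equations for $\Box_bK\equiv0$ degenerate in half of the horizontal directions. Those for the two-sided operator
\[
\Delta K=\Box_bK+K\Box_b
\]
do not, because to leading order $\Delta$ is a harmonic oscillator in the horizontal part of $x-y$. So the phase and the amplitude of a solution of $\Delta K\equiv0$ are found by inverting one matrix at each order of a Taylor series. Formula \eqref{e:witten} removes all the obstructions at once, and the solution satisfies $\Box_bK\equiv K\Box_b\equiv0$. After this the parametrix is needed only to leading order, where it is explicit, and a Neumann series does the rest.

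We use no result of \cite{Hs} or \cite{HM}. Besides the theorems of Darboux and Borel and the spectral theorem, we quote only the basic calculus of pseudodifferential operators of type $(\frac12,\frac12)$ and, once, the complex stationary phase formula.

Several ingredients are borrowed. Passing to the neighbouring form degrees to remove an obstruction is the ``Witten trick'' of \cite{BeS}, also used in \cite{Hs}. The Taylor series method is that of the WKB construction at a potential well \cite{HeS}. Inverting a model operator on the Heisenberg group goes back to \cite{FS,BdM}; see \cite{BG,Ta} for the use of Mehler's formula. Correcting an operator to a projection by a series is familiar from \cite{BdMS,BdMG}, and phases that are stable under composition are studied in \cite{GB}. Section \ref{s:spec} is a shortened form of the argument of \cite[\S4]{HM}. For the Bergman kernel of a positive weight there are other direct constructions \cite{BBS,DHS,HiS}, which use holomorphic coordinates and positivity. We are not aware of an earlier use of $\Delta$ for the present purpose.

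The paper is organized as follows. Section \ref{s:prelim} fixes the notation, and Section \ref{s:class} introduces the class of kernels. In Section \ref{s:wkb} we solve the eikonal and transport equations. The Hodge decomposition is proved in Section \ref{s:hodge} and Theorem \ref{t:main} in Section \ref{s:spec}. The stationary phase computation is left to Section \ref{s:comp}.

\section{Preliminaries}\label{s:prelim}

\subsection{Standard notations}
We write $A\equiv B$ if $A-B$ has a smooth kernel on $D\times D$. All estimates are locally uniform. A classical symbol of order $k\in\mathbb Z$ is a symbol $a(x,y,t)\in S^k_{1,0}$ with $a\sim\sum_{j\geq0}a_j(x,y)t^{k-j}$ as $t\to+\infty$.

Let $\Psi^k$ be the space of properly supported pseudodifferential operators on $D$ of order $k$ and type $(\frac12,\frac12)$. These classes are invariant under changes of coordinates and under adjoints, satisfy $\Psi^k\Psi^l\subset\Psi^{k+l}$, and admit asymptotic sums. Operators in $\Psi^k$ have kernels that are smooth off the diagonal, and they map $H^s_{\rm comp}$ to $H^{s-k}_{\rm comp}$ and $H^s_{\rm loc}$ to $H^{s-k}_{\rm loc}$. See \cite{CV,Ku} and \cite[Chapter 18]{Ho}.

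\subsection{Set up and terminology}
As in \cite{HM}, we fix a Hermitian metric on $\mathbb CTX$ which is real on real vectors and makes $T^{1,0}X$ orthogonal to $T^{0,1}X$. Its volume form is $v$. The $L^2$ products, adjoints and kernels refer to an arbitrary smooth positive volume form $m$. Let $H=\operatorname{Re}(T^{1,0}X\oplus T^{0,1}X)$, and let $\omega_0$ be a real $1$-form of length one that annihilates $H$. The Levi form is $\cL(Z,\ol W)=\frac1{2i}\langle[Z,\ol W],\omega_0\rangle$. Its eigenvalues are $\mu_1,\dots,\mu_{n-1}$, and $\det\cL=\prod\mu_j$. Until Section \ref{s:spec} we work on $D$, where no $\mu_j$ vanishes.

Put $\Omega=d\omega_0|_H$. An orthonormal eigenbasis $Z_j$ of $\cL$ at a point splits $H$ into the planes $H_j$ spanned by $\operatorname{Re}Z_j$ and $\im Z_j$. These planes are orthogonal for the metric and for $\Omega$, and on $H_j$ the form $\Omega$ is $2|\mu_j|$ times an area form. Thus $\Omega$ has the polar decomposition
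\[
\Omega(e,f)=2\langle\Lambda e,Jf\rangle ,
\]
where $\Lambda$ is smooth and equals $|\mu_j|$ on $H_j$, and $J$ is an isometry commuting with $\Lambda$. We set
\[
Q(w)=\tfrac12\langle\Lambda w,w\rangle,\qquad \kappa=\tfrac12\operatorname{tr}\Lambda=\textstyle\sum_j|\mu_j| .
\]

Let $\eth=\ddbar_b+\ddbar_b^*$ and $\Box=\eth^2$, as differential operators on forms of all degrees. In an orthonormal frame $Z_j$ we have $\ddbar_b=\sum\varepsilon_j\ol Z_j$ and $\ddbar^*_b=-\sum\iota_jZ_j$ up to order zero. Here $\varepsilon_j$ is exterior multiplication by the form dual to $\ol Z_j$, and $\iota_j$ is its adjoint. Let $T$ be a vector field with $\omega_0(T)=1$. Since $\varepsilon_j\iota_k+\iota_k\varepsilon_j=\delta_{jk}$ and $[Z_k,\ol Z_j]=2i\cL(Z_k,\ol Z_j)T$ modulo $\mathbb CH$, we get
\begin{equation}\label{e:box}
\Box=-\tfrac12\sum_EE^2+iMT+\cdots,\qquad M=\sum_{j,k}\cL(Z_k,\ol Z_j)(\varepsilon_j\iota_k-\iota_k\varepsilon_j).
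\end{equation}
The sum $\sum_E$ runs over an orthonormal frame of $H$, and the dots stand for a first order operator that differentiates only along $H$. The principal symbol of $\Box$ is $p(x,\xi)=\frac12\sum_E\langle\xi,E\rangle^2$.

In an eigenbasis of $\cL$, the eigenvalue of $M$ on the form with multi-index $I$ is $\sum_{j\in I}\mu_j-\sum_{j\notin I}\mu_j$. Hence $\kappa\pm M\geq0$. The kernel of $\kappa+M$ is a line in degree $n_-$, and that of $\kappa-M$ is a line in degree $n_+$. Let $\varpi_-$ and $\varpi_+$ be the orthogonal projections onto these lines, and put
\begin{equation}\label{e:lead}
s^0_\pm(x)=\frac12\pi^{-n}|\det\cL_x|\,\frac{v(x)}{m(x)}\,\varpi_\pm(x).
\end{equation}

\subsection{Darboux charts}
By Darboux's theorem, each point of $D$ is the origin of a chart $x=(x',x_{2n-1})$ in which $\omega_0=dx_{2n-1}+\frac12\Omega(x',dx')$, with $\Omega$ a constant symplectic form on $\mathbb R^{2n-2}$. The vector fields $X_e=e\cdot\partial_{x'}-\frac12\Omega(x',e)\partial_{x_{2n-1}}$ identify $\mathbb R^{2n-2}$ with $H_x$. We take $T=\partial_{x_{2n-1}}$. For two points $x,y$ put
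\[
w=y'-x',\qquad\theta=\langle\omega_0(x),y-x\rangle,\qquad\rho=|w|+|\theta|^{1/2}.
\]
If $E$ is a section of $H$, we write $E^x$ and $E^y$ for its action in the two variables. Then
\begin{equation}\label{e:fields}
E^xw=-E(x),\quad E^yw=E(y),\quad E^x\theta=\tfrac12\Omega(E(x),w),\quad E^y\theta=\tfrac12\Omega(E(y),w).
\end{equation}

We write covectors at $x$ as $\xi=\zeta\cdot dx'+\tau\omega_0(x)$, so that $\langle\xi,y-x\rangle=\langle\zeta,w\rangle+\tau\theta$. A \emph{homogeneous symbol of degree $\nu$} is a function $\sigma(x,\zeta,\tau)$, smooth for $(\zeta,\tau)\neq0$, with $\sigma(x,r\zeta,r^2\tau)=r^\nu\sigma(x,\zeta,\tau)$ for $r>0$. If $\nu\leq0$, then after a cut-off near $\xi=0$ it defines an operator $\Op(\sigma)\in\Psi^{\nu/2}$. Indeed, $|\zeta|+|\tau|^{1/2}\geq c|\xi|^{1/2}$ for $|\xi|\geq1$, a $\xi$-derivative lowers the degree by at least one, and an $x$-derivative at fixed $\xi$ is an $x$-derivative at fixed $(\zeta,\tau)$ plus $\tau$ times a $\zeta$-derivative. The same conclusion holds for $\nu>0$ if $\sigma$ vanishes to infinite order at $\tau=0$, as one sees by factoring out a power of $\tau$.

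\section{A class of Fourier integral operators}\label{s:class}

\begin{defn}
A smooth function $\varphi$ defined near the diagonal of $D\times D$ is \emph{admissible} if on the diagonal $\varphi=0$, $d_y\varphi=\omega_0$ and $(E^y)^2\varphi=2iQ(E)$ for all sections $E$ of $H$. It is a \emph{phase} if in addition $\im\varphi\geq0$.
\end{defn}

By \eqref{e:fields}, admissibility means that in a Darboux chart
\begin{equation}\label{e:adm}
\varphi=\varphi_0+O(|\theta||x-y|+|w|^3),\qquad\varphi_0=\theta+iQ_x(w).
\end{equation}
Thus $\varphi-\varphi_0=O(\rho^3)$, and $|\varphi|\geq c\rho^2$ near the diagonal. Admissible functions exist globally: patch the $\varphi_0$ by a partition of unity in $x$.

Let $\cO$ be the ring of smooth functions near the diagonal, modulo those that are flat on it (that is, vanish to infinite order). Let $\fm$ be the ideal of functions vanishing on the diagonal. We use the same letters for sections of vector bundles. By Borel's theorem, every series $\sum f_k$ with $f_k\in\fm^k$ converges in $\cO$. For admissible $\varphi$ we have $\varphi=\theta$ modulo $\fm^2$. Hence $\varphi\cO\cap\fm^k=\varphi\fm^{k-1}$, and the graded pieces
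\[
\gr_k=\fm^k/(\varphi\fm^{k-1}+\fm^{k+1})
\]
of $\cO/\varphi\cO$ consist of the homogeneous polynomials of degree $k$ in $w\in H_x$, depending smoothly on $x$. Arguing degree by degree, we obtain two facts. First, a filtration preserving operator on $\cO/\varphi\cO$ is bijective if it is bijective on each $\gr_k$. Second, in a Darboux chart each element of $\cO$ is congruent modulo $\varphi$ to a function of $(x,w)$ alone.

For a phase $\varphi$ and a symbol $a$ consider the oscillatory integral
\[
K_a^\varphi(x,y)=\int_0^\infty e^{it\varphi(x,y)}a(x,y,t)\,dt ,
\]
that is, the limit in $\mathscr D'$ of the integrals truncated by a cut-off $\chi(\epsilon t)$. We take $a$ supported near the diagonal and in $t\geq1$. Integration by parts gives
\begin{equation}\label{e:ibp}
K^\varphi_{\varphi a}=K^\varphi_{i\partial_ta},
\end{equation}
and shows that $K_a^\varphi$ is smooth off the diagonal. Let $\cI^k(\varphi)$ be the space of properly supported operators on forms whose kernel is $\equiv K^\varphi_a$, with $a$ classical of order $k$. Membership is a local condition, and these classes admit asymptotic sums.

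We say that $a$ has \emph{weight} $\leq\nu$ if it is a finite sum of products $b(x,y)c(x,y,t)$, where $b=O(\rho^l)$ is smooth, $c\in S^k_{1,0}$, $k\in\mathbb Z$ and $2k-l\leq\nu$.

\begin{lem}\label{l:weight}
If $a$ has weight $\leq-2N-4$, the derivatives of $K^\varphi_a$ of order $\leq N$ are locally bounded. In particular, flat amplitudes give smooth kernels.
\end{lem}

\begin{proof}
A derivative of a smooth function that is $O(\rho^l)$ is $O(\rho^{l-2})$. So differentiation under the integral sign raises the weight by at most $2$, and we may assume $N=0$ and $a=bc$. If $k\leq-2$, the integral converges absolutely. Otherwise $k+2$ integrations by parts bound it by $C\rho^l|\varphi|^{-k-2}\leq C'$. These bounds are uniform for the truncated integrals.
\end{proof}

Let $\varphi,\psi$ be two phases and let $a$ have order $k$. By Taylor's formula, the difference
\begin{equation}\label{e:taylor}
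K_a^\psi-\sum_{l<N}\frac1{l!}K^\varphi_{(it(\psi-\varphi))^la}
\end{equation}
is an integral over $s\in[0,1]$ of kernels with phase $\varphi+s(\psi-\varphi)$ and weight $\leq2k-N$. It is therefore as smooth as we wish when $N$ is large.

\begin{lem}\label{l:symbol}
Let $K\in\cI^k(\varphi)$ have amplitude $a\sim\sum a_jt^{k-j}$.
\begin{enumerate}
\item[(a)] $K\in\Psi^{k-n+1}$. In a Darboux chart, modulo $\Psi^{k-n+1/2}$, its symbol is
\[
\frac{(2\pi)^n}{|\det\cL|}\,\frac mv\,a_0(x,x)\,|\tau|^{k-n+1}\gamma_-,\qquad\text{where }\ \gamma_\pm=1_{\{\pm\tau>0\}}\exp\Big(-\frac{\langle\Lambda^{-1}\zeta,\zeta\rangle}{2|\tau|}\Big).
\]
In particular, $K\in\Psi^{k-n+1/2}$ if and only if $a_0(x,x)=0$ for all $x$.
\item[(b)] $K\in\cI^{k-1}(\varphi)$ if and only if $a_0\in\varphi\cO$.
\item[(c)] If $\psi$ is a phase and $\psi\in\varphi\cO$, then $\cI^k(\psi)\subset\cI^k(\varphi)$.
\end{enumerate}
\end{lem}

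\begin{proof}
(a) Use \eqref{e:taylor} to replace $\varphi$ by $\varphi_0$. Then expand the amplitudes and the density $m(y)$ in powers of $(w,\theta)$. Up to an arbitrarily smooth remainder, $K(x,y)m(y)$ becomes a finite sum of terms
\[
c(x)\,K^{\varphi_0}_{t^jw^\alpha\theta^\beta}\,dw\,d\theta,\qquad\nu:=2j-|\alpha|-2\beta\leq2k,
\]
where $dw$ is the Euclidean measure of $H_x$. Each $\nu$ occurs finitely often, and the only term with $\nu=2k$ has $\alpha=0$, $\beta=0$ and $c=a_0(x,x)m(x)/v(x)$. The symbol of a term is its integral against $e^{i\langle\zeta,w\rangle+i\tau\theta}$. The $\theta$-integral sets $t=-\tau$ and the $w$-integral is Gaussian. Modulo $S^{-\infty}$ we obtain, for $|\xi|\geq1$,
\[
c(x)(2\pi)^n|\det\cL|^{-1}(-i\partial_\zeta)^\alpha(-i\partial_\tau)^\beta\big(|\tau|^{j-n+1}\gamma_-\big).
\]
This is homogeneous of degree $\nu-2(n-1)$ and flat at $\tau=0$. So $K$ differs by a smoothing operator from the asymptotic sum of the corresponding operators, which proves (a).

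(b) If $a_0\in\varphi\cO$, apply \eqref{e:ibp}. For the converse we may assume that $K$ is smoothing, and work in a chart. Divide $a_0,a_1,\dots$ in turn by $\varphi$ and use \eqref{e:ibp}. This makes all the $a_j$ functions of $(x,w)$ alone, without changing $a_0$ modulo $\varphi$. Suppose that they are not all flat. Let $\sum c_{j\alpha}(x)t^jw^\alpha$ be the part of the Taylor series of $a$ for which $2j-|\alpha|$ is largest. By the proof of (a), the leading homogeneous term in the symbol of $K$ is, at $\tau=-t$, a non-zero multiple of the Fourier transform in $w$ of $e^{-tQ(w)}\sum c_{j\alpha}t^jw^\alpha$. This does not vanish identically, a contradiction.

(c) We have $\psi=f\varphi$ in $\cO$, with $f-1\in\fm$. By \eqref{e:ibp}, the $l$-th amplitude in \eqref{e:taylor} may be replaced by $b^{(l)}=(f-1)^l(-\partial_t)^l(t^la)/l!$. This has order $k$ and coefficients in $\fm^l$. So the coefficients of $\sum_lb^{(l)}$ converge in $\cO$ and define a classical symbol $b$ of order $k$. As $b-\sum_{l<N}b^{(l)}$ has weight $\leq2k-N$, we get $K^\psi_a\equiv K^\varphi_b$.
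\end{proof}

By (b), $\cI^k(\varphi)/\cI^{k-1}(\varphi)\cong\cO/\varphi\cO$. We call the class of $a_0$ the \emph{principal symbol} of $K\in\cI^k(\varphi)$, and $a_0(x,x)$ its \emph{diagonal symbol}.

\section{The eikonal and transport equations}\label{s:wkb}

For admissible $\varphi$ put
\[
P(\varphi)=p(x,d_x\varphi)+p(y,d_y\varphi),\qquad V=\sum_E\big((E^x\varphi)E^x+(E^y\varphi)E^y\big).
\]
By \eqref{e:fields} and \eqref{e:adm}, modulo $\varphi\cO+\fm^2$,
\[
E^x\varphi=\tfrac12\Omega(E,w)-i\langle\Lambda w,E\rangle,\qquad E^y\varphi=\tfrac12\Omega(E,w)+i\langle\Lambda w,E\rangle .
\]
Since $|\Omega(\cdot,w)|=2|\Lambda w|$, it follows that $V\varphi=2P(\varphi)\in\varphi\fm+\fm^3$. The coefficients of $V$ lie in $\fm$, so $V$ acts on each $\gr_k$. The same formulas give $Vw=2i\Lambda w$ in $\gr_1$. Hence
\begin{equation}\label{e:euler}
-iV=2\langle\Lambda w,\partial_w\rangle\quad\text{on }\gr_k .
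\end{equation}
For $k\geq1$ this operator is diagonalizable with positive eigenvalues.

\begin{lem}\label{l:phase}
There is a phase $\varphi\in\cC^\infty(D\times D)$ such that $P(\varphi)\in\varphi\cO$, $\varphi(x,y)=-\ol\varphi(y,x)$, and $\im\varphi\geq c|x-y|^2$ locally on $D\times D$. On any open subset of $D$, every admissible $\psi$ with $P(\psi)\in\psi\cO$ belongs to $\varphi\cO$.
\end{lem}

\begin{proof}
For admissible $\varphi$ and $r\in\fm^k$, $k\geq3$, we have
\begin{equation}\label{e:lin}
P(\varphi+r)=P(\varphi)+Vr\mod\fm^{k+1}.
\end{equation}
Suppose that $P(\varphi)=g\varphi+e$ with $g\in\fm$ and $e\in\fm^k$; this holds for $k=3$. By \eqref{e:euler} there are $r\in\fm^k$ and $g'\in\fm^{k-1}$ with $Vr+e=g'\varphi$ modulo $\fm^{k+1}$. Then $P(\varphi+r)=(g+g')(\varphi+r)$ modulo $\fm^{k+1}$. The successive corrections converge in $\cO$ to an admissible solution $\varphi$.

If $f=1$ on the diagonal, then $f\varphi$ is again an admissible solution. Let $\psi$ be any admissible solution, and suppose that $\psi=f\varphi+r$ with $r\in\fm^k$. By \eqref{e:adm} this holds for $k=3$. We have $P(\psi)\in\psi\fm\subset\varphi\cO+\fm^{k+1}$. So \eqref{e:lin}, applied to $f\varphi$, gives $Vr=0$ in $\gr_k$, whence $r\in\varphi\fm^{k-1}+\fm^{k+1}$. By induction, $\psi\in\varphi\cO$.

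In particular the admissible solution $-\ol\varphi(y,x)$ lies in $\varphi\cO$. Replacing $\varphi$ by $\frac12(\varphi(x,y)-\ol\varphi(y,x))$, we obtain the symmetry. Next replace $\varphi$ by $\varphi+iC\varphi^2$, where $C(x,y)$ is real, symmetric and large. The imaginary part becomes
\[
Q(w)+C\theta^2+O(|\theta||x-y|)+O(|x-y|^3),
\]
where the first error term does not depend on $C$. This is $\geq c|x-y|^2$ near the diagonal. Finally, replace $\varphi$ by $\chi\varphi+i(1-\chi)$, where $0\leq\chi\leq1$ is a symmetric cut-off equal to $1$ near the diagonal.
\end{proof}

We fix this $\varphi$ and write $\cI^k=\cI^k(\varphi)$. Recall that $\Delta K=\Box K+K\Box$. An operator is called \emph{odd} if it changes the parity of the degree of forms.

\begin{lem}\label{l:transport}
The operator $\Delta$ maps $\cI^k$ to $\cI^{k+1}$, and the following hold.
\begin{enumerate}
\item[(a)] On odd operators, $\Delta:\cI^k\to\cI^{k+1}$ is bijective modulo smoothing operators.
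\item[(b)] If $K\in\cI^k$ has zero diagonal symbol and $\Delta K\equiv0$, then $K\in\cI^{k-1}$.
\item[(c)] There is $K_0\in\cI^{n-1}$ with diagonal symbol $s_-^0$ such that $\Delta K_0\in\cI^{n-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
On kernels, $\Delta$ is $\Box$ in $x$ plus the transpose of $\Box$ in $y$. By \eqref{e:box},
\[
e^{-it\varphi}\Delta(e^{it\varphi}a)=t^2P(\varphi)a+t(-iV+B)a+\Delta a,
\]
where $B$ is of order zero and
\[
Ba=-\tfrac i2\sum_E\big((E^x)^2\varphi+(E^y)^2\varphi\big)a-(T^x\varphi)Ma+(T^y\varphi)aM\mod\fm .
\]
On the diagonal, $(E^x)^2\varphi=(E^y)^2\varphi=2iQ(E)$ and $T^y\varphi=-T^x\varphi=1$. Thus, on the diagonal,
\[
Ba=(\kappa+M)a+a(\kappa+M).
\]
This is a non-negative Hermitian operator whose kernel is spanned by $\varpi_-$.

Write $P(\varphi)=g\varphi$ in $\cO$, with $g\in\fm$. By \eqref{e:ibp}, $\Delta$ maps $\cI^k$ to $\cI^{k+1}$ and acts on principal symbols by $\cT=-iV+B+i(k+2)g$. On $\gr_j$ we have $\cT=2\langle\Lambda w,\partial_w\rangle+B$, and the two terms commute. So $\cT$ is bijective on $\gr_j$ for $j\geq1$, and hence on $\fm/\varphi\cO$. This gives (b). It also gives (c): extend $s^0_-$ to $b\in\cO$, note that $\cT b\in\fm$, and correct $b$ by an element of $\fm$ to get $\cT b=0$.

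Since $\varpi_-$ preserves degrees, $\cT$ is also bijective on the odd part of $\gr_0$. Thus it is bijective on odd principal symbols for every $k$. Iteration and asymptotic summation give (a).
\end{proof}

\begin{thm}\label{t:K}
There is $K_-\in\cI^{n-1}$, acting in degree $n_-$ only, with diagonal symbol $s^0_-$ and $\Box K_-\equiv K_-\Box\equiv0$. Moreover,
\begin{equation}\label{e:eik}
p(x,d_x\varphi)\in\varphi\cO,\qquad p(y,d_y\varphi)\in\varphi\cO .
\end{equation}
\end{thm}

\begin{proof}
Composition with $\eth$ on either side commutes with $\Delta$. It maps $\cI^k$ to operators in $\cI^{k+1}$ with zero diagonal symbol, because $\eth$ differentiates only along $H$.

Take $K_0$ from Lemma \ref{l:transport}(c). We may assume that it acts in degree $n_-$ only, since $\Delta$ preserves the degrees in $x$ and in $y$. The operators $\eth K_0$ and $K_0\eth$ are odd, and their images under $\Delta$ lie in $\cI^n$. By Lemma \ref{l:transport}(a) they lie in $\cI^{n-1}$, and their images under $\Delta^{-1}$ lie in $\cI^{n-2}$. Therefore
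\begin{equation}\label{e:witten}
K_1=K_0-\eth\,\Delta^{-1}(\eth K_0)-\Delta^{-1}(K_0\eth)\,\eth
\end{equation}
belongs to $\cI^{n-1}$ and has diagonal symbol $s^0_-$. It satisfies
\[
\Delta K_1\equiv\Delta K_0-\eth^2K_0-K_0\eth^2=0 .
\]
Let $K_-$ be the component of $K_1$ that maps degree $n_-$ to itself. Then $\eth K_-$ and $K_-\eth$ are odd and are annihilated by $\Delta$, so they are smoothing. Hence $\Box K_-\equiv K_-\Box\equiv0$.

If $a_0$ is the principal symbol of $K_-$, those of $\Box K_-$ and $K_-\Box$ in $\cI^{n+1}$ are $p(x,d_x\varphi)a_0$ and $p(y,d_y\varphi)a_0$. Both vanish in $\cO/\varphi\cO$. Near each point of the diagonal some entry of $a_0$ is invertible, and \eqref{e:eik} follows.
\end{proof}

Put $\varphi_-=\varphi$, $\varphi_+=-\ol\varphi$ and $\cI^k_\pm=\cI^k(\varphi_\pm)$. Replacing $\omega_0$ by $-\omega_0$ changes the signs of $\cL$, $M$, $\theta$ and $\tau$ and leaves $\Box$ and $\Lambda$ unchanged. The function $\varphi_+$ satisfies Lemma \ref{l:phase} for this choice. So all of the above holds for $\cI_+^k$, with the subscripts $\pm$ exchanged. In particular we obtain $K_+\in\cI^{n-1}_+$ in degree $n_+$, with diagonal symbol $s_+^0$ and $\Box K_+\equiv K_+\Box\equiv0$.

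The next result is proved in Section \ref{s:comp}.

\begin{thm}\label{t:comp}
We have $\cI^k_\pm\circ\cI^l_\pm\subset\cI^{k+l-n+1}_\pm$, and the operators in $\cI^k_\pm\circ\cI^l_\mp$ are smoothing.
\end{thm}

\section{The microlocal Hodge decomposition}\label{s:hodge}

From now on all operators act on forms of a fixed degree $q$. Thus $K_\pm=0$ and $\varpi_\pm=0$ if $q\neq n_\pm$. Put $K=K_-+K_+$. By \eqref{e:lead} and Lemma \ref{l:symbol}(a), in a Darboux chart the symbol of $K$ modulo $\Psi^{-1/2}$ is
\[
h_\infty=2^{n-1}(\gamma_-\varpi_-+\gamma_+\varpi_+).
\]

\begin{lem}\label{l:par}
There is $A\in\Psi^{-1}$ such that $R:=I-K-\Box A\in\Psi^{-1/2}$.
\end{lem}

\begin{proof}
It suffices to find $A$ in each Darboux chart, since local solutions $A_j$ are patched as $\sum A_j\chi_j$ with a partition of unity. Composition on the left with $X_e$ acts on symbols by $i\langle\zeta,e\rangle-\frac\tau2\Omega(e,\partial_\zeta)$, and composition with $T$ acts by $i\tau$, in both cases up to an $x$-derivative at fixed $(\zeta,\tau)$. Such derivatives preserve the degree. So if $\sigma$ is homogeneous of degree $-2$, then \eqref{e:box} gives $\Box\Op(\sigma)-\Op(\Box_0\sigma)\in\Psi^{-1/2}$, where
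\[
\Box_0=-\tfrac12\sum_E\Big(i\langle\zeta,E\rangle-\tfrac\tau2\Omega(E,\partial_\zeta)\Big)^2-\tau M .
\]
We must find such a $\sigma$ with $\Box_0\sigma=I-h_\infty$.

Fix $x$ and let $\zeta_j$ be the component of $\zeta$ along $H_j$. The cross terms in $\Box_0$ generate rotations of these planes. Hence, on functions of $|\zeta_1|,\dots,|\zeta_{n-1}|$,
\[
\Box_0=\tfrac12\sum_j\big(|\zeta_j|^2-\tau^2\mu_j^2\nabla^2_{\zeta_j}\big)-\tau M .
\]
Direct differentiation shows that Mehler's function
\[
h_s=e^{s\tau M}\det(\cosh s\tau\Lambda)^{-1/2}\exp\Big(-\Big\langle\frac{\tanh s\tau\Lambda}{2\tau\Lambda}\zeta,\zeta\Big\rangle\Big)
\]
satisfies $\partial_sh_s=-\Box_0h_s$ and $h_0=I$. It is smooth in all variables. We claim that, on compact subsets of $\{(\zeta,\tau)\neq0\}$, every derivative of $h_s-h_\infty$ in $(x,\zeta,\tau)$ is $O(e^{-c\sqrt s})$.

On such a set $|\zeta|^2+|\tau|\geq c$. Put $r=s|\tau|$. If $r\leq1$, the derivatives of $h_s$ are $O((1+s)^Ne^{-cs|\zeta|^2})$ and those of $h_\infty$ are $O(e^{-c/|\tau|})$. This suffices, as $s|\zeta|^2\geq cs-1$ and $1/|\tau|\geq s$. If $r\geq1$ and $\pm\tau>0$, write
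\[
h_s=e^{-r(\kappa\mp M)}\det\Big(\frac{1+e^{-2r\Lambda}}2\Big)^{-1/2}\exp\Big(-\frac{\langle\Lambda^{-1}\tanh(r\Lambda)\zeta,\zeta\rangle}{2|\tau|}\Big).
\]
We have $\Lambda>0$, and $\kappa\mp M\geq0$ has constant rank. So as $r\to\infty$ the matrices $e^{-r(\kappa\mp M)}$, $e^{-2r\Lambda}$ and $\tanh r\Lambda$ converge exponentially, with all derivatives, to $\varpi_\pm$, $0$ and $I$. Since $1/|\tau|\leq s$, the derivatives of $h_s-h_\infty$ are $O((1+s)^Ne^{-cr-c|\zeta|^2/|\tau|})$. Finally,
\[
r+|\zeta|^2/|\tau|\geq s|\tau|+c/|\tau|-1\geq2\sqrt{cs}-1 .
\]
This proves the claim.

It follows that $\Box_0h_\infty=0$ and that $\sigma=\int_0^\infty(h_s-h_\infty)\,ds$ is smooth for $(\zeta,\tau)\neq0$, with $\Box_0\sigma=I-h_\infty$. It has degree $-2$, because $h_s(x,r\zeta,r^2\tau)=h_{r^2s}(x,\zeta,\tau)$ for $r>0$.
\end{proof}

\begin{thm}\label{t:hodge}
There are $G\in\Psi^{-1}$ and $S_\pm\in\cI_\pm^{n-1}\subset\Psi^0$ such that $S=S_-+S_+$ satisfies
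\[
\Box G+S\equiv I,\qquad\Box S\equiv S\Box\equiv0,\qquad S\equiv S^*\equiv S^*S .
\]
The diagonal symbol of $S_\pm$ is $s^0_\pm$ if $q=n_\pm$, and $S_\pm=0$ otherwise.
\end{thm}

\begin{proof}
Choose $W\in\Psi^0$ with $W\sim\sum_{j\geq0}R^j$, and put $G=AW$ and $S_\pm=K_\pm W$. Then $\Box G+S=(I-R)W\equiv I$ and $\Box S\equiv0$.

We claim that $B_j=K_-R^j$ lies in $\cI_-^{n-1-j}$ and that $\Box B_j\equiv B_j\Box\equiv0$. This holds for $j=0$. If it holds for $j$, then by Theorem \ref{t:comp}
\[
B_{j+1}=B_j(I-K-\Box A)\equiv B_j-B_jK_-\in\cI_-^{n-1-j},
\]
and $B_{j+1}$ is again annihilated by $\Box$ on both sides. Also $B_{j+1}=B_jR\in\Psi^{-j-1/2}$, so its diagonal symbol vanishes by Lemma \ref{l:symbol}(a). By Lemma \ref{l:transport}(b), $B_{j+1}\in\cI_-^{n-2-j}$. This proves the claim.

Thus $S_-\sim\sum B_j$ lies in $\cI^{n-1}_-$, has the same diagonal symbol as $K_-$, and satisfies $S_-\Box\equiv0$. The same argument applies to $S_+$. Finally, $S^*\equiv S^*(\Box G+S)\equiv S^*S$, and taking adjoints gives $S\equiv S^*S$.
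\end{proof}

\section{Microlocal spectral theory}\label{s:spec}

For $\lambda>0$ define the bounded operator $N^{(q)}_\lambda=f(\Box_b^{(q)})$, where $f(s)=1/s$ for $s>\lambda$ and $f(s)=0$ otherwise. The following theorem contains Theorem \ref{t:main}.

\begin{thm}\label{t:detail}
Under the hypothesis of Theorem \ref{t:main}, let $S=S_-+S_+$ and $G$ be as in Theorem \ref{t:hodge}. For every $\lambda>0$ we have, on $D$,
\[
\Pi^{(q)}_{\leq\lambda}\equiv S_-+S_+,\qquad N^{(q)}_\lambda\equiv(I-S)G\in\Psi^{-1}.
\]
Thus \eqref{e:main} holds with $s_\pm=0$ if $q\neq n_\pm$. If $q=n_\pm$, the leading coefficient of $s_\pm$ on the diagonal is \eqref{e:lead}. The phases satisfy $\varphi_+=-\ol\varphi_-$, and $\varphi_-$ satisfies \eqref{e:adm}, \eqref{e:eik} and the conclusions of Lemma \ref{l:phase}.
\end{thm}

\begin{proof}
Write $\Pi=\Pi^{(q)}_{\leq\lambda}$ and $N=N^{(q)}_\lambda$. The operator $\Box^{(q)}_b$ is non-negative and self-adjoint. Its domain contains the compactly supported smooth forms, and it acts on its domain as $\Box$ in the sense of distributions. We have $\Box^{(q)}_bN=I-\Pi$, and $N\Box^{(q)}_b=I-\Pi$ on the domain.

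Put $F=\Box S$. Since $\Box(I-S)G\equiv I-S$, induction on $j\geq1$ gives
\begin{equation}\label{e:iter}
I=S+\Box^jG^j+F_j .
\end{equation}
The operators $F$ and $F_j$ are smoothing and properly supported in $D$.

Let $u$ be a smooth form with compact support in $D$, and let $g=N^ku$ with $k\geq1$. Then $g=\Box Ng$ and $\Box^jg=N^k\Box^ju\in L^2$. The adjoint of \eqref{e:iter} gives, on $D$,
\[
g=F^*Ng+(G^*)^jN^k\Box^ju+F_j^*g\in H^j_{\rm loc}\quad\text{for all }j .
\]
So $N^k$ maps $\cC_0^\infty(D)$ continuously to $\cC^\infty(D)$. Therefore
\begin{equation}\label{e:PS}
(I-\Pi)S=NF\equiv0,\qquad NS=N^2F\equiv0 .
\end{equation}

Next, $(\Box^{(q)}_b)^j\Pi$ is bounded on $L^2$. By \eqref{e:iter}, the operator
\[
\Pi(I-S)=(\Box_b^{(q)})^j\Pi\,G^j+\Pi F_j
\]
extends continuously from $H^{-j}_{\rm comp}(D)$ to $L^2(X)$ for every $j$. Composing it with its adjoint, we see that $(I-S^*)\Pi(I-S)\equiv0$. Now \eqref{e:PS} gives
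\[
\Pi\equiv\Pi S+S^*\Pi-S^*\Pi S\equiv S+S^*-S^*S\equiv S .
\]
Finally, $N=N(S+\Box G+F_1)\equiv(I-\Pi)G\equiv(I-S)G$.
\end{proof}

\section{Proof of Theorem \ref{t:comp}}\label{s:comp}

We use the stationary phase formula of Melin and Sj\"ostrand \cite[Lemma 2.1 and Theorem 2.3]{MS} in the following form. Let $\Phi(z,\eta)$ be smooth near $(z_0,\eta_0)\in\mathbb R^{2n}\times\mathbb R^N$, with $\im\Phi\geq0$. Suppose that $\Phi=0$, $d_z\Phi=0$ and $\det\Phi''_{zz}\neq0$ at this point. If $c(z,\eta,t)$ is a classical symbol of order $k$ supported close enough to $(z_0,\eta_0)$, then
\[
\int e^{it\Phi}c\,dz=e^{it\psi(\eta)}c'(\eta,t)+O(t^{-\infty}),
\]
where the error estimate holds for all derivatives and $c'$ is classical of order $k-n$. The function $\psi$ is the critical value in $z$ of an almost analytic extension of $\Phi$. It is smooth and $\im\psi\geq0$.

By symmetry we may assume that the first factor lies in $\cI_-^k$. Both factors are pseudodifferential, so it suffices to study the product near a point $(x_0,x_0)$. There its kernel is, modulo a smooth function, the oscillatory integral
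\[
\iiint e^{it\varphi(x,u)+it'\varphi_\mp(u,y)}a(x,u,t)b(u,y,t')\,dt\,dt'\,m(u),
\]
with $u$ close to $x_0$. At $x=u=y$ the $u$-differential of $t\varphi(x,u)+t'\varphi_\mp(u,y)$ is $(t\mp t')\omega_0$. If the second phase is $\varphi_+$, integration by parts in $u$ shows that the kernel is smooth. If it is $\varphi_-=\varphi$, the same argument allows us to restrict $s=t'/t$ to a small neighbourhood of $1$ by a cut-off $\chi$. We are left with
\[
\int_0^\infty\!\!\iint e^{it\Phi}\,t\chi(s)a(x,u,t)b(u,y,st)\,m(u)\,ds\,dt,\qquad\Phi=\varphi(x,u)+s\varphi(u,y).
\]

For $x=y$ the point $(u,s)=(x,1)$ is critical, with critical value $0$. Take a Darboux chart centred at $x$, and let $y=(y',0)$. By \eqref{e:adm}, up to terms of third order in $(u,s-1,y')$,
\begin{align*}
\Phi&=iQ(u')+iQ(y'-u')+\tfrac12\Omega(u',y')-u_{2n-1}(s-1+\ell)\\
&=iQ(y')+2iQ\big(u'-\tfrac12y'-\tfrac i2Jy'\big)-u_{2n-1}(s-1+\ell),
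\end{align*}
where $\ell$ is linear in $(u,y')$. So the Hessian in $(u,s)$ is non-degenerate. The stationary phase formula shows that the kernel is $\equiv K^\psi_c$, with $c$ classical of order $k+l+1-n$ and $\im\psi\geq0$. The same expansion gives $\psi(0,(y',0))=iQ(y')+O(|y'|^3)$.

Let $(u_c,s_c)$ be the critical point. Its imaginary part is $O(|x-y|)$, so the following identities between almost analytic extensions hold in $\cO$:
\[
\varphi(u_c,y)=0,\qquad\psi=\varphi(x,u_c),\qquad d_x\psi=(d_x\varphi)(x,u_c),\qquad d_y\psi=s_c\,(d_y\varphi)(u_c,y).
\]
In particular $d_y\psi=\omega_0$ on the diagonal, and so $\psi$ is a phase. By \eqref{e:eik}, $p(x,d_x\psi)$ is a multiple of $\varphi(x,u_c)=\psi$, and $p(y,d_y\psi)$ is a multiple of $\varphi(u_c,y)=0$. Thus $P(\psi)\in\psi\cO$. Lemma \ref{l:phase} gives $\psi\in\varphi\cO$, and by Lemma \ref{l:symbol}(c) the product lies in $\cI_-^{k+l-n+1}$. \qed

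\end{document}
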